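\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{conjecture}[theorem]{\sc Conjecture}
\newtheorem{dfn}{\sc Definition}
\newtheorem{remark}{\sc Remark}
\numberwithin{equation}{section}

\newcommand\hdim{\dim_{\mathcal H}}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Q{\mathcal Q}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\eps{\epsilon}

\title[Mahler's problem for rectangles]{Mahler's problem for rectangles: Hausdorff dimension at all exponents for almost every shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hausdorff dimension of well approximable points is known in Euclidean space, whether the errors are measured by balls, by rectangles or by their product. Inside a Cantor set, where the question goes back to Mahler, it is known only for exponents close to Dirichlet's.

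This paper determines the dimension over the whole range of exponents for almost every inhomogeneous shift $\gamma$. In the middle-third Cantor set, of dimension $\delta$, the points $x$ with $\|qx-\gamma\|<q^{-\tau}$ for infinitely many $q$ form a set of dimension $\delta-1+2/(1+\tau)$ for $1\le\tau\le(1+\delta)/(1-\delta)$, and there are no such points for larger $\tau$. More generally, a dimension formula for rectangles is proved on products of missing digit sets, each of base $3$ or of dimension at least $2/3$. It also gives the dimension in multiplicative approximation, where a sequence of phase transitions appears. The homogeneous conjecture of Bugeaud \& Durand remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Jarn\'ik's theorem vs Mahler's problem}

For $\tau=(\tau_1,\cdots,\tau_d)\in[0,\infty)^d$ and a shift $\gamma\in[0,1)^d$, put
$$
W(\tau,\gamma)=\Big\{x\in\R^d:\ \|qx_i-\gamma_i\|<q^{-\tau_i},\ 1\le i\le d,\ \text{i.m.}\ q\in\N\Big\}.
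$$
Here $\|\cdot\|$ is the distance to $\Z$ and {\em i.m.} stands for {\em infinitely many}. One may ask for the size of this set, or for the size of its trace on a given fractal. The first question is classical and the second is largely open.

\subsection{Jarn\'ik's theorem}

Jarn\'ik and Besicovitch showed that $\hdim W(\tau,0)=2/(1+\tau)$ for $d=1$ and $\tau\ge1$. The version for rectangles reads as follows.

\begin{theorem}[Rynne \cite{Ryn}]\label{t:ryn}
If $\tau_1+\cdots+\tau_d\ge1$, then
$$
\hdim W(\tau,0)=\min_{1\le j\le d}\Big\{d+\frac{1-\sum_i\min(\tau_i,\tau_j)}{1+\tau_j}\Big\}.
$$
\end{theorem}

Wang \& Wu \cite{WW} derived this from a mass transference principle from rectangles to rectangles. Their principle is valid on products of Cantor sets, provided that the rectangles are centred in the set.

\subsection{Mahler's problem}

Mahler \cite{Mah} asked how closely points of the middle-third Cantor set $K_{1/3}$ can be approximated by rationals. Most rationals lie outside $K_{1/3}$, and a ball around one of them may cease to meet $K_{1/3}$ when it is shrunk. So a full measure statement cannot be transferred in the usual way. The expected answer is the following.

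\begin{conjecture}[Bugeaud \& Durand \cite{BuD}]\label{c:bd}
With $\delta=\log2/\log3$, for all $\tau\ge1$,
$$
\hdim\big(K_{1/3}\cap W(\tau,0)\big)=\max\Big\{\delta-1+\frac2{1+\tau},\ \frac{\delta}{1+\tau}\Big\}.
$$
\end{conjecture}

The first term says that codimensions add. The second comes from the fractions $p/3^n$ lying in $K_{1/3}$, and should be absent for a typical shift.

\subsection{Multiplicative Diophantine approximation}

For $t>0$ let
$$
M(t,\gamma)=\Big\{x\in\R^d:\ \|qx_1-\gamma_1\|\cdots\|qx_d-\gamma_d\|<q^{-t},\ \text{i.m.}\ q\in\N\Big\}.
$$
Write $|\tau|=\sum_i\tau_i$. As in \cite{WW}, for each $t'<t$ there is a finite set $\mathcal T$ of vectors with $|\tau|=t'$ such that
\begin{equation}\label{e:mult}
\bigcup_{|\tau|=t}W(\tau,\gamma)\subset M(t,\gamma)\subset\bigcup_{\tau\in\mathcal T}W(\tau,\gamma).
\end{equation}
Thus the multiplicative problem on a fractal calls for the dimension of $W(\tau,\gamma)$ on that fractal for all weights.

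\subsection{Current situation}

\subsubsection{Known results on the measure}
\begin{itemize}
\item Weiss \cite{Wei} (2001), Kleinbock, Lindenstrauss \& Weiss \cite{KLW} (2004):
\begin{center}Extremality of fractal measures;\end{center}\smallskip
\item B\'enard, He \& Zhang \cite{BHZ} (2024):
\begin{center}Khintchine's theorem for self-similar measures;\end{center}\smallskip
\item Aggarwal \& Gorodnik \cite{AG} (2026):
\begin{center}Weighted Khintchine--Schmidt theorem on fractals.\end{center}
\end{itemize}

\subsubsection{Known results on the dimension}
\begin{itemize}
\item Pollington \& Velani \cite{PV} (2005), Levesley, Salp \& Velani \cite{LSV} (2007):
\begin{center}The upper bound $2\delta/(1+\tau)$ and the lower bound $\delta/(1+\tau)$;\end{center}\smallskip
\item Bugeaud \& Durand \cite{BuD} (2016):
\begin{center}Random models, and an upper bound for typical translates of $K_{1/3}$;\end{center}\smallskip
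\item Wang \& Wu \cite{WW} (2021):
\begin{center}Rectangles and products, with powers of the bases as denominators;\end{center}\smallskip
\item Yu \cite{Yu} (2021), Chow, Varj\'u \& Yu \cite{CVY} (2024):
\begin{center}Exact dimension for $\tau$ near $1$ on thick missing digit sets;\end{center}\smallskip
\item Chen \cite{Chen} (2025), He \& Liao \cite{HL1} (2026):
\begin{center}Bounds for small exponents, including inhomogeneous ones on thick sets;\end{center}\smallskip
\item He \& Liao \cite{HL2} (2026):
\begin{center}Exact dimension on self-similar sets for $\gamma=0$ and equal $\tau_i$ near $1/d$.\end{center}
\end{itemize}
\medskip

The exact results with unrestricted denominators rest on equidistribution with a small power saving, which confines them to small exponents. Here the whole range is treated for almost every $\gamma$, by an entropy argument on the digits of two solutions. The method gives no information on a prescribed shift, so Conjecture \ref{c:bd} itself is not settled.

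\subsection{Notation}
\begin{itemize}
\item $y^+=\max(y,0)$; $\sharp A$ is the cardinality of $A$; $\mathcal L$ is Lebesgue measure.
\item $\ll$ and $\asymp$: inequality and equality up to constant factors.
\item $\mathcal H^t_\infty$: $t$-dimensional Hausdorff content.
\item $H(\cdot\,|\,\cdot)$: conditional Shannon entropy; $h(\cdot)$: entropy rate of a stationary process.
\item $Y_I$: the block $(Y_j)_{j\in I}$ of a sequence.
\end{itemize}

\section{Two tools: known results}

Let $b\ge2$ be an integer and $D\subset\{0,\cdots,b-1\}$ with $\sharp D\ge2$. The {\em missing digit set} with these data consists of the numbers $\sum_{j\ge1}x_jb^{-j}$ with all $x_j\in D$. Its dimension is $\log\sharp D/\log b$. Its natural measure makes the digits independent and uniform on $D$. This measure is Ahlfors regular and invariant under $x\mapsto bx \bmod 1$.

Throughout, $K_i$ is a missing digit set with base $b_i$, dimension $\delta_i$ and natural measure $\mu_i$, and
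$$
K=\prod_{i=1}^dK_i,\qquad \mu=\prod_{i=1}^d\mu_i,\qquad \delta=\sum_{i=1}^d\delta_i .
$$

\begin{theorem}[Kleinbock, Lindenstrauss \& Weiss {\cite[Theorems 1.1, 2.4]{KLW}}]\label{t:klw}
For every $\eps>0$ and $\mu$-almost every $x$, one has $\inf_{k\ge1}k^{1+\eps}\prod_i\|kx_i\|>0$.
\end{theorem}

\begin{theorem}[He {\cite[Corollary 2.6]{He}}]\label{t:he}
Let $0<t\le\delta$ and let $E_n$ be open sets. Suppose there is $c>0$ such that $\limsup_n\mathcal H^t_\infty(E_n\cap K\cap B)\ge c\mu(B)$ for every ball $B$ centred in $K$. Then $\hdim(K\cap\limsup E_n)\ge t$.
\end{theorem}

\section{Dimension formula for rectangles on Cantor sets}

\subsection{Framework}

Call $K$ {\em admissible} if for each $i$ either $b_i=3$ or $\delta_i\ge2/3$. Every set with a single missing digit is allowed as a factor, and so is $[0,1]$. The bases may differ.

Points are identified with their digit sequences. A {\em cell of level} $l\ge0$ is a product of cylinders of orders $\lfloor l/\log b_i\rfloor$. It has diameter $\asymp e^{-l}$, and all cells of level $l$ have the same measure $\asymp e^{-\delta l}$.

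Given $\tau$, put $v_i=1+\tau_i$, $v_{\max}=\max_iv_i$ and
\begin{equation}\label{e:sigma}
\sigma_i(a)=\big(\tau_i-\delta_i(v_i-a)^+\big)^+\qquad(a\ge0).
\end{equation}
The dimensional number is
$$
s(\tau)=\delta-\Delta,\qquad \Delta=\max_{1\le j\le d}\Big(\frac{\sum_i\sigma_i(v_j)-1}{v_j}\Big)^+ .
$$

\subsection{The main theorem}

\begin{theorem}[Hausdorff dimension theory]\label{t1}
Let $K$ be admissible. For Lebesgue almost every $\gamma$, the following hold simultaneously for all $\tau\in[0,\infty)^d$.
\begin{itemize}
\item If $\sum_i\sigma_i(0)<1$, then $\hdim\big(K\cap W(\tau,\gamma)\big)=s(\tau)$.
\item If $\sum_i\sigma_i(0)>1$, then $K\cap W(\tau,\gamma)=\emptyset$.
\end{itemize}
\end{theorem}

\begin{remark}
For $K=[0,1]^d$ and $|\tau|\ge1$, the number $s(\tau)$ is the one in Theorem \ref{t:ryn}. On the boundary $\sum_i\sigma_i(0)=1$ only the upper bound $s(\tau)$ is claimed.
\end{remark}

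\subsection{Transference principle under quasi-independence}

The ubiquity of \cite{WW} is replaced by a condition on pairs. For $T>1$, a finite set $\Q\subset\N$ and a Borel set $G\subset K$, let
$$
P(l)=\sum_{q,q'\in\Q}(\mu\times\mu)\left\{(x,x')\in G^2:
\begin{array}{l}x,x'\ \text{lie in the same cell of level}\ l,\\
\|qx_i-q'x_i'\|\le2T^{-\tau_i}\ \text{for all}\ i\end{array}\right\}.
$$

\begin{dfn}[Quasi-independence for rectangles]
Let $\tau\in(0,\infty)^d$ and $0<s\le\delta$. Say that $K$ is $(\tau,s)$-quasi-independent if, for every $\eps>0$ and all large $T$, one can choose $\Q\subset[T,2T]$ and $G$ such that $\sharp\Q\ge T^{1-\eps}$, $\mu(G)\to1$ as $T\to\infty$, and
\begin{equation}\label{e:qi}
P(l)\le T^{2-|\tau|+\eps}e^{-sl}\qquad\text{for all integers}\ 0\le l\le v_{\max}\log T.
\end{equation}
\end{dfn}

\begin{theorem}[Transference]\label{t2}
If $K$ is $(\tau,s)$-quasi-independent and $0\le\tau_i'<\tau_i$ for all $i$, then $\hdim(K\cap W(\tau',\gamma))\ge s$ for almost every $\gamma$.
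\end{theorem}

\begin{theorem}[Quasi-independence]\label{t3}
If $K$ is admissible, $\tau\in(0,\infty)^d$ and $\sum_i\sigma_i(0)<1$, then $K$ is $(\tau,s(\tau))$-quasi-independent.
\end{theorem}

The functions $s(\tau)$ and $\sigma_i(0)$ are continuous in $\tau$, and $W(\tau,\gamma)$ decreases as $\tau$ increases. So Theorems \ref{t2} and \ref{t3}, applied to rational vectors, give the lower bound in Theorem \ref{t1}.

\section{Geometric interpretation of the dimensional number}

Write $n_i(a)=\lfloor a\log_{b_i}T\rfloor$, so that cylinders of order $n_i(a)$ have length $\asymp T^{-a}$. For $T\le q<eT$, let $N_i(q,\gamma_i)$ be the number of these cylinders which contain a point $x_i\in K_i$ with $\|qx_i-\gamma_i\|<T^{-\tau_i}$.

Trivially $N_i\ll T^{\delta_ia}$. Also, a cylinder of length $\ll T^{-v_i}$ contains such a point only for a set of $\gamma_i$ of measure $\ll T^{-\tau_i}$. Hence
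\begin{equation}\label{e:first}
\int_0^1N_i\,d\gamma_i\ll\min\big\{T^{\delta_ia},\ T^{\delta_i\max(a,v_i)-\tau_i}\big\}=T^{\delta_ia-\sigma_i(a)}.
\end{equation}
Put $\beta_i=\delta_iv_i-\tau_i$. As in \cite{WW}, the directions fall into three classes.
\begin{itemize}
\item $\K_1$: $a<v_i$ and $\delta_ia\le\beta_i$. Every cylinder is counted.
\item $\K_2$: $a\ge v_i$. Each side of a rectangle is divided among many cylinders.
\item $\K_3$: the other directions. Each side meeting $K_i$ is counted once, and on average there are $T^{\beta_i}$ of them.
\end{itemize}

\begin{proposition}\label{p:up}
For almost every $\gamma$ and all $\tau$, $\hdim(K\cap W(\tau,\gamma))\le s(\tau)^+$, and the set is empty if $\sum_i\sigma_i(0)>1$.
\end{proposition}

\begin{proof}
It suffices to treat rational $\tau$. By \eqref{e:first}, the series
$$
\sum_{T\in\{e^n:\,n\ge0\}}T^{-at}\sum_{T\le q<eT}\prod_iN_i(q,\gamma_i)
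$$
converges for almost every $\gamma$ whenever $at>1+\delta a-\sum_i\sigma_i(a)$. Taking $a=v_j$ bounds the dimension. Taking $a=0$ shows that only finitely many $q$ have a solution in $K$ when $\sum_i\sigma_i(0)>1$.
\end{proof}

Two inequalities will be used repeatedly. If $\sum_i\sigma_i(0)\le1$, then for all $a\ge0$,
\begin{equation}\label{e:delta}
\sum_i\sigma_i(a)-1\le\Delta a,\qquad \sigma_i(a)\ge\big(\min(a,v_i)-1\big)^+ .
\end{equation}
The first holds at $0,v_1,\cdots,v_d$, and its left side is convex between consecutive such points and constant after the last. The second follows from $\delta_i\le1$. Note also that $\sigma_i(a)\le\sigma_i(0)+\delta_ia$, so $s(\tau)>0$ when $\sum_i\sigma_i(0)<1$.

\begin{remark}\label{r:idea}
The new feature is that $\beta_i$ may be negative. Then most denominators have no solution in $K$, and one must show that the sparse sets $qK \bmod 1$ hardly overlap. The hard pairs are those with $q'/q$ close to $1$.

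If $qx\approx q'x'$ and $q'/q=1+\theta b^{-g}$, the digits of $x$ near position $j$ govern the digits of $x'-x$ near position $j+g$. When $\theta$ behaves like an irrational number, a slicing lemma shows that any entropy missing from $x'-x$ is paid for by $x$, as long as $x$ has entropy left. For $\delta_i\ge2/3$ this gives the sharp count. For $K_{1/3}$ it does not. There we begin at several different positions, read the digits to the right in $\R$ and to the left in $\Z_3$, and average the resulting bounds.
\end{remark}

\section{A slicing lemma for entropy}

Two cases are treated together. In the {\em real case}, $\pi=1/b$ and $[y]_k=\lfloor b^ky\rfloor$ for $y\in\R$. In the {\em $3$-adic case}, $b=\pi=3$ and $[y]_k=y \bmod 3^k$ for $y\in\Z_3$. Entropies are in base $b$.

\begin{lemma}[Slicing lemma]\label{l:slice}
Let $\theta$ be an irrational element of $\R$ or of $\Z_3$. Let $(\xi_j,\eta_j,\omega_j)_{j\in\Z}$ be a stationary process with values in $\{0,\cdots,b-1\}^3$. Put $Y_j=(\xi_j,\eta_j)$ and $Z_N=\sum_{0\le j<N}(\eta_j+\theta\xi_j)\pi^j$. Then
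$$
\limsup_{N\to\infty}\frac1NH\big(Y_{[0,N)}\,\big|\,[Z_N]_N,\ \omega_{[0,N)}\big)\le\E\,(h-1)^+ ,
$$
where $h=h(Y,\omega)-h(\omega)$ is computed on each ergodic component and $\E$ averages over the components.
\end{lemma}

In the real case without $\omega$, this is essentially a special case of a theorem of Jordan \& Rapaport \cite{JR}, and it is related to the slicing theorems of Shmerkin \cite{Shm} and M. Wu \cite{MWu}. We need the relative and $3$-adic forms, so a proof is given. Its strategy, including the separation argument in Step 2, follows Hochman \cite{Hoc}.

\subsection{Entropy between two scales}

Let $V,V'$ be bounded random variables with laws $\rho,\rho'$, and let $u$ be uniform on $[0,1)$ or on $\Z_3$. For $0\le k\le l$ put
$$
H(\rho;k,l)=\int H\big([V+u]_l\,\big|\,[V+u]_k\big)\,du .
$$
Let $d_l(\rho,\rho')$ be the average over $u$ of the total variation distance between the laws of $[V+u]_l$ and $[V'+u]_l$. The following facts are standard.
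\begin{itemize}
\item $H(\rho;k,l)$ is concave in $\rho$, invariant under translations, additive over adjacent ranges of scales, and at most $l-k$. Omitting $u$ changes it by $O(1)$.
\item $d_l$ is convex, invariant under common translations and non-decreasing in $l$.
\item $H(\cdot\,;k,l)$ is uniformly continuous for $d_l$, with a modulus depending only on $b$ and $l-k$.
\end{itemize}

\begin{lemma}[Growth lemma]\label{l:grow}
Given $c>0$ and $m\in\N$, there are $r\ge m$ and $c'>0$ with the following property. Let $k\ge r$, and put $k^*=k-m$ in the real case and $k^*=k$ in the $3$-adic case. If $H(\nu;k,k+1)\ge c$ and $H(\rho;k^*,k^*+m)\le m-3$, then
$$
H(\nu*\rho;k-r,k+r)\ge H(\rho;k-r,k+r)+c'.
$$
\end{lemma}

\begin{proof}
The positive constants $c_1,c_2$ below depend only on $b,c,m$. Let $U$ have law $\nu$, and let $U'$ be a conditionally independent copy given $(u,[U+u]_k)$. By Fano's inequality, $[U+u]_{k+1}\ne[U'+u]_{k+1}$ with probability bounded below. In the real case $U+u$ is uniform modulo $1$, so it is rarely very close to a multiple of $b^{-k-1}$. Hence in both cases $c_1b^{-k}\le|U-U'|\le b^{-k}$ with probability at least $c_1$.

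Now $\nu$ is the average of the uniform measures on $\{U,U'\}$, and convolution never decreases $H(\cdot\,;k-r,k+r)$. By concavity we may therefore assume that $\nu$ is uniform on $\{0,y\}$, where $c_1b^{-k}\le|y|\le b^{-k}$.

Let $\Lambda$ be uniform on $\{0,y,\cdots,(J-1)y\}$, where $J=\lceil b^{m-k}/|y|\rceil$. In the $3$-adic case $H(\Lambda;k,k+m)=m$. In the real case $\Lambda$ lives on an interval of length less than $b^{m-k}$, and gives mass at most $2b^{-m}$ to each interval of length $b^{-k}$. So in both cases
$$
H(\Lambda*\rho;k^*,k^*+m)\ge H(\Lambda;k^*,k^*+m)\ge m-2 .
$$
By uniform continuity $d_{k+m}(\rho,\Lambda*\rho)$ is bounded below. Since $J$ is bounded, the translate $\rho^y$ of $\rho$ by $y$ satisfies $d_{k+m}(\rho,\rho^y)\ge c_2$.

Take $V$ independent of $U$, and let $I_l$ be the mutual information of $U$ and $[U+V+u]_l$ given $u$. The increase to be estimated equals $I_{k+r}-I_{k-r}$. By Pinsker's inequality, $I_{k+r}\gg c_2^2$ for all $r\ge m$. On the other hand $I_{k-r}\le d_{k-r}(\rho,\rho^y)\le b^{-r}$. It remains to take $r$ large.
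\end{proof}

\subsection{Proof of the slicing lemma}

Let $\F_j$ be generated by the whole sequence $\omega$ and by the $Y_i$ with $i<j$. Then
$$
H(Y_{[0,N)}\,|\,\F_0)=N\E h,\qquad H(Y_{[0,N)}\,|\,\omega_{[0,N)})=N\E h+o(N).
$$
So replacing $\omega_{[0,N)}$ by $\F_0$ in the lemma changes the entropy by $o(N)$. As $\F_0$ determines the ergodic component, we may assume ergodicity.

Let $S$ be the shift, $Z=\lim Z_N$, and $\rho$ the law of $Z$ given $\F_0$. The law $\rho_j$ of $Z-Z_j$ given $\F_j$ is the image of $\rho\circ S^j$ under multiplication by $\pi^j$. Since $\rho$ is a conditional average of translates of $\rho_j$,
\begin{equation}\label{e:conc}
H(\rho;k+j,l+j)\ge\E\big[H(\rho;k,l)\circ S^j\,\big|\,\F_0\big].
\end{equation}
Thus $\alpha_k=\E H(\rho;k,k+1)$ increases to a limit $\alpha\le1$, and
$$
H\big(Y_{[0,N)}\,\big|\,[Z_N]_N,\F_0\big)=(h-\alpha)N+o(N).
$$
Assume for a contradiction that $\alpha<\min(1,h)$, and put $c=(h-\alpha)/15$.

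\smallskip
{\em Step 1. Concentration.} Fix $k_0$ and put $f=H(\rho;k_0,k_0+1)$. By \eqref{e:conc},
$$
\frac1mH(\rho;k,k+m)\ge\E\Big[\frac1m\sum_{k\le i<k+m-k_0}f\circ S^i\,\Big|\,\F_0\Big].
$$
By the ergodic theorem, the right side tends to $\alpha_{k_0}$ in $L^1$ as $m\to\infty$, uniformly in $k$. The left side has mean at most $\alpha$. Since $k_0$ is arbitrary, the left side tends to $\alpha$ in $L^1$, uniformly in $k$. As $\alpha<1$, we can fix $m$ with
\begin{equation}\label{e:step1}
\mathbb P\big(H(\rho;k,k+m)>m-3\big)\le c\qquad\text{for all}\ k\ge0 .
\end{equation}
Take $r,c'$ from Lemma \ref{l:grow}, and then fix $k_0\ge r$ with $2r(\alpha-\alpha_{k_0-r})<cc'$.

\smallskip
{\em Step 2. Separation.} We claim that for infinitely many $N$, all integer pairs $(A,B)\ne(0,0)$ in $(-b^N,b^N)^2$ satisfy $|A+\theta B|\ge b^{-3N}$.

Otherwise take a violating pair $(A_N,B_N)$ for each large $N$; necessarily $B_N\ne0$. The integer $A_NB_{N+1}-A_{N+1}B_N$ is $O(b^{-2N})$ in the real case. In the $3$-adic case it is $O(3^{2N})$ and divisible by $3^{3N}$. So it vanishes, and $A_N/B_N$ is eventually constant. Since $|\theta+A_N/B_N|\le b^{-2N}$, the number $\theta$ would be rational.

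Restrict $N$ to the sequence just found. Distinct blocks $Y_{[0,N)}$ then give values of $Z_N$ at distance at least $b^{-4N}$.

\smallskip
{\em Step 3. A scale where $Z_N$ has entropy.} For $j\ge N$, let $\A_j$ be generated by $\F_0$ and $Y_{[N,j)}$, and let $\nu_j$ be the law of $Z_N$ given $\A_j$. We have
$$
H(Y_{[0,N)}\,|\,\A_{5N})\ge5hN-H(Y_{[N,5N)}\,|\,\omega)=hN-o(N).
$$
By Step 2, $\E H(\nu_{5N};0,5N)\ge hN-o(N)$. Also $\E H(\nu_{5N};0,N)\le\alpha N+O(1)$. So for large $N$ some $k\in[N+\sqrt N,5N)$ has $\E H(\nu_{5N};k,k+1)\ge3c$.

Put $j=k-k_0$. By concavity the same bound holds for $\nu_j$. Hence $H(\nu_j;k,k+1)\ge c$ with probability at least $2c$. By \eqref{e:step1}, Lemma \ref{l:grow} applies to $\nu_j$ and $\rho_j$ with probability at least $c$, and therefore
\begin{equation}\label{e:step3}
\E H(\nu_j*\rho_j;k-r,k+r)\ge2r\alpha_{k_0-r}+cc' .
\end{equation}

{\em Step 4. Conclusion.} Let $\bar\rho_j=\E[\rho_j\,|\,\A_j]$. The algebra $\A_j$ contains $\omega$ and the $j-N\to\infty$ symbols preceding position $j$, while $k+r-j$ is fixed. By stationarity and martingale convergence, $\E\,d_{k+r}(\rho_j,\bar\rho_j)\to0$.

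The law of $Z$ given $\A_j$ is a translate of $\E[\rho_j^{Z_N}\,|\,\A_j]$. In mean $d_{k+r}$-distance, the latter is within $o(1)$ of $\nu_j*\bar\rho_j$, hence of $\nu_j*\rho_j$. By concavity and \eqref{e:step3},
$$
2r\alpha\ge\E H(\rho;k-r,k+r)\ge2r\alpha_{k_0-r}+cc'-o(1).
$$
This contradicts the choice of $k_0$. \qed

\section{Proof: quasi-independence for rectangles}

In this section we prove Theorem \ref{t3}. Fix $\eps>0$.

\subsection{Choice of $\Q$ and $G$}

For $q\ne q'$ write $k=q'-q$. Define the integer $g_i$ by $b_i^{-g_i}\le|k|/T<b_i^{1-g_i}$, and let $g'$ be the exponent of $3$ in $k$.

\begin{lemma}[Denominators]\label{l:Q}
For large $T$ there is a set $\Q\subset[T,2T]$ of at least $T^{1-\eps}$ integers prime to $3$ with the following properties for each $i$.
\begin{itemize}
\item[(a)] Let $q,q'\in\Q$ and $0\le a\le v_{\max}$. The pairs $(x,x')\in K_i^2$ which share their first $n_i(a)$ digits and satisfy $\|qx-q'x'\|\le2T^{-\tau_i}$ have $\mu_i\times\mu_i$-measure at most $T^{-\tau_i-\delta_ia+\sigma_i(a)+\eps}$.
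\item[(b)] Along any sequence $T\to\infty$ with $q\ne q'$ in $\Q$, both $g_i$ and $g'$ tend to infinity. All limit points of $b_i^{g_i}k/q'$ in $\R$, and of $3^{-g'}k/q'$ in $\Z_3$, are irrational.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the $T^{1-o(1)}$ integers $q\in[T,T+T/\log T]$ that are congruent to $1$ modulo $3^{\lfloor\log\log T\rfloor}$. For these, $g_i,g'\to\infty$, $q'/T\to1$ in $\R$ and $q'\to1$ in $\Z_3$. We drop the index $i$.

(a) For $a\ge v$ the bound is trivial. Let $a<v$ and $j=n(a)$. Majorize the condition on $qx-q'x'$ by a Fej\'er kernel and use self-similarity in each cylinder of order $j$. The measure in question is then
$$
\ll T^{-\tau}b^{-\delta j}\big(F_j(q)F_j(q')\big)^{1/2},\qquad F_j(q)=\sum_{|w|\le T^\tau}|\widehat\mu(qwb^{-j})|^2 .
$$
Testing against a triangle function of width $\asymp T^{-v}$ gives
$$
\sum_{|y|\le2T^v}|\widehat\mu(yb^{-j})|^2\ll T^v(\mu\times\mu)\big\{\|b^{-j}(x-x')\|\le T^{-v}\big\}\ll T^v(b^jT^{-v})^\delta .
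$$
By the divisor bound, the mean of $F_j$ over $[T,2T]$ is at most $1+b^{\delta j}T^{-\beta+o(1)}$. Discard the integers $q$ for which $F_j(q)>T^{\eps/2}(1+b^{\delta j}T^{-\beta})$ for some $i$ and $j$. There are at most $T^{1-\eps/2+o(1)}$ of them. Since $\sigma(a)=(\delta a-\beta)^+$, the remaining integers satisfy (a).

(b) Fix a large integer $M$. Choose $\chi\in\R$ such that $(\chi rb^{Mj})_{j\ge0}$ is dense modulo $1$ for every non-zero rational $r$ and each of our bases. Choose $\chi'\in\Z_3$ such that the $3$-adic fractional parts $\{\chi'r3^{-Mj}\}_3$, $j\ge0$, are dense in $[0,1]$ for every such $r$. Almost all $\chi$ and $\chi'$ qualify.

For each multiple $j$ of $M$ in $[0,2\log_2T]$, record which quarter of $\R/\Z$ contains $\chi b^jq/T$ (for each base) and which contains $\{\chi'q3^{-j}\}_3$. If $M$ is large, there are at most $T^{\eps/2}$ possible records. Let $\Q$ be a largest class of remaining integers with a common record.

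Suppose $b^gk/q'\to\theta$, so that $1\le|\theta|\le b$. Pass to a subsequence on which $g \bmod M$ is constant. In the limit, $\|\chi\theta b^j\|\le1/4$ for all $j\ge0$ with $j\equiv-g\pmod M$. So $\theta$ is irrational. Likewise a limit $\theta'$ of $3^{-g'}k/q'$ is a unit with $\|\{\chi'\theta'3^{-j}\}_3\|\le1/4$ for all $j\ge0$ in a residue class modulo $M$. So $\theta'$ is irrational.
\end{proof}

Let $\mathcal U_i$ consist of the integers in $[0,v_i]$ together with $v_i-1$ and $(v_i-2)^+$. Let $G$ be the set of $x\in K$ such that
\begin{equation}\label{e:G}
\prod_i\big\|y\,b_i^{n_i(u_i)}x_i\big\|\ge\frac{y^{-1-\eps}}{\log T}\qquad\text{for all}\ y\in\N\ \text{and all}\ u_i\in\mathcal U_i .
\end{equation}
By Theorem \ref{t:klw} and the invariance of the measures $\mu_i$, we have $\mu(G)\to1$.

\subsection{Entropy estimate in one direction}\label{s:one}

Fix a direction and drop its index; thus $\delta$ means $\delta_i$ in this subsection. Put $n=\log_bT$, $m=\lfloor vn\rfloor$ and $\lambda=2\delta-1$.

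Suppose that for each $T$ in a sequence tending to infinity we have a random quadruple $(q,q',x,x')$, taking finitely many values, with
$$
q\ne q'\ \text{in}\ \Q,\qquad x,x'\in K_i,\qquad\|qx-q'x'\|\le2T^{-\tau}.
$$
Suppose also that $g$ and $g'$ are not random, and that $b^gk/q'\to\theta$ and $3^{-g'}k/q'\to\theta'$ uniformly, where $\theta,\theta'$ are constants. They are irrational by Lemma \ref{l:Q}.

Let $X=\sum_{j\le m}x_jb^{m-j}$ be the integer formed by the first $m$ digits of $x$, and define $X'$ likewise. Let $t_1,\cdots,t_m\in\{0,\cdots,b-1\}$ be the digits of $X'-X \bmod b^m$. Then
\begin{equation}\label{e:rel}
q'(X'-X)+kX\equiv r\pmod{b^m}\qquad\text{for an integer}\ r=O(T).
\end{equation}

We pass to subsequences freely. In particular, assume that $g/n\to\zeta$ and $g'/n\to\zeta'$. For $j$ uniform in $[1,m]$, assume that the joint law of $j/n$ and the sequence $(x_{j+i},x'_{j+i},t_{j+i})_{i\in\Z}$, padded by zeros, converges. The limit attaches a stationary process to almost every $u\in[0,v]$. If $f$ is a function of ergodic processes, $\int_If$ denotes the integral over $u\in I$ of the mean of $f$ over the ergodic components at $u$.

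On an ergodic component put, with entropy rates in base $b$,
$$
\kappa=1-h(t),\qquad \mathsf e=h(x,t)-h(t),
$$
$$
\varphi_0=\max(\mathsf e,\lambda)-\kappa,\qquad\varphi_1=\max(\mathsf e,\lambda)-\min(\kappa,\lambda).
$$

A {\em window} is an interval $J=[u,u+w]\subset[0,v]$ with $w\ge1$ and $u\in\mathcal U_i$, where $u=0$ unless $b=3$. Put $j_0=\lfloor un\rfloor$ and $j_1=\lfloor(u+w)n\rfloor$. Put $j_*=j_0+g'$ if $u>0$, and $j_*=0$ if $u=0$. Note that $j_*\le j_1-g+O(1)$, because $3^{g'}\le|k|$. The {\em data} of the window are
$$
\D=\big(t_{(j_0,j_1]},\ x_{(j_*,j_1-g]}\big).
$$

\begin{lemma}[Window lemma]\label{l:win}
For every window,
$$
H(\D)+H(X,X'\,|\,\D,q,q')\le\Big(w+\int_J\varphi_0+\int_{[0,v]\setminus J}\varphi_1+o(1)\Big)\log T .
$$
Moreover, if two values $(q,q',x,x')$ and $(\tilde q,q',\tilde x,\tilde x')$ have the same data, then $\|(q-\tilde q)b^{j_0}x\|\ll T^{1-w}$.
\end{lemma}

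\begin{proof}
Write $x^{(j)}=\sum_{j<i\le m}x_ib^{j-i}$, and similarly $t^{(j)}$. The number $k_*=kb^{j_0-j_*}$ is an integer, and $kx^{(j_0)}\equiv k_*x^{(j_*)}\pmod1$. Dividing \eqref{e:rel} by $b^{m-j_0}$ gives an integer $p$ with
\begin{equation}\label{e:p}
q't^{(j_0)}+k_*x^{(j_*)}=p+rb^{j_0-m}.
\end{equation}
The last term is $O(T^{1-w})$. The data determine $t^{(j_0)}$ to within $O(T^{-w})$, and $x^{(j_*)}$ to within $O(T^{1-w}/|k_*|)$. Subtracting two instances of \eqref{e:p} proves the last assertion.

We also see that $\D,q,q'$ leave $O(1)$ choices for $p$. So $p$ may be added to the conditioning. The digits are now revealed in three stages.

\smallskip
{\em Step 1. The data.} Cut the range into blocks of length $N$, average over the $N$ ways of doing so, and use the concavity of conditional entropy in the joint law. Letting $T\to\infty$ and then $N\to\infty$ gives
\begin{equation}\label{e:s1}
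\limsup\frac{H(\D)}{\log T}\le\int_J(1-\kappa)+\int_{[u_*,\,u+w-\zeta]}\mathsf e,\qquad u_*=\lim j_*/n .
\end{equation}

{\em Step 2. To the right.} Solve \eqref{e:p} for $t^{(j_0)}$ and multiply by $b^{i-j_0}$. For $j_0\le i\le m$ and $j_*\le j\le m$, this gives
\begin{equation}\label{e:real}
t^{(i)}+\frac k{q'}\,b^{i-j}x^{(j)}\equiv c_{ij}+O(b^{i-m})\pmod1,
\end{equation}
where $c_{ij}$ is a function of $\mathcal G_j=(p,q,q',x_{(j_*,j]})$. Fix $N$, and for $0\le i<N$ set
$$
\xi_i=x_{j+1+i},\qquad\omega_i=t_{j+1+i},\qquad\eta_i=t_{j+g+1+i}.
$$

Let $T$ be large and $j+N\le m$. Since $k/q'\to0$, the case $i=j$ of \eqref{e:real} shows that $\mathcal G_j$ leaves $O(1)$ choices for $\omega_{[0,N)}$. If $j+g+N\le m$, the case $i=j+g$ determines $t^{(j+g)}+\theta x^{(j)}$ modulo $1$ to within $O(b^{-N})$. This number is bounded and equals $Z_N/b+O(b^{-N})$, in the notation of Lemma \ref{l:slice}. So $[Z_N]_N$ has $O(1)$ choices as well, and
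$$
H(x_{(j,j+N]}\,|\,\mathcal G_j)\le H\big(Y_{[0,N)}\,\big|\,[Z_N]_N,\omega_{[0,N)}\big)+O(1).
$$
The constant does not depend on $N$. For $m-g-N<j\le m-N$ we use instead the bound $H(\xi_{[0,N)}\,|\,\omega_{[0,N)})+O(1)$.

By the chain rule, the conditional entropy of $x_{(j_1-g,m]}$ is at most $1/N$ times the sum of these bounds over $j\ge\max(j_*,j_1-g)$, plus $O(N)$. Average the laws over $j$ as in Step 1. If the range $j_1-g\le j\le m-g$ has length $\asymp n$, it produces a stationary process $(\xi,\eta,\omega)$; otherwise it is negligible. In this process $(\xi,\omega)$ is distributed as $(x,t)$ over $[u+w-\zeta,v-\zeta]$, and $\eta$ is distributed as $t$ over $[u+w,v]$.

Ergodic components of the joint process project onto ergodic components of these marginals. Writing $\kappa'=1-h(\eta)$, we have $h\le\mathsf e+1-\kappa'$, and hence
$$
(h-1)^+\le(\mathsf e-\kappa')^+\le\max(\mathsf e,\lambda)-\min(\kappa',\lambda).
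$$
By Lemma \ref{l:slice}, the entropy of this stage divided by $\log T$ is asymptotically at most
\begin{equation}\label{e:s2}
\int_{[u+w-\zeta,\,v]}\max(\mathsf e,\lambda)-\int_{[u+w,\,v]}\min(\kappa,\lambda).
\end{equation}
Once $x_{(j_*,m]}$ is known, \eqref{e:p} leaves $O(1)$ choices for $t_{(j_0,m]}$ and $r$. If $u=0$, this determines $X$ and $X'$.

\smallskip
{\em Step 3. To the left.} Now let $u>0$, so $b=3$. By \eqref{e:rel},
$$
\sum_{i\le m}t_i3^{m-i}+\frac k{q'}\sum_{i\le m}x_i3^{m-i}\equiv\frac r{q'}\pmod{3^m}.
$$
For $N\le j\le j_*$ and $0\le i<N$, set $\xi_i=x_{j-i}$, $\omega_i=t_{j-i}$ and $\eta_i=t_{j-g'-i}$. Suppose that $r,q,q'$ and $x_{(j,m]}$ are given. Since $3^{g'}\mid k$, the congruence determines all $t_i$ with $i>j-g'$, and in particular $\omega_{[0,N)}$. If $j\ge g'+N$, it also determines $\sum_{i<N}(\eta_i+\theta'\xi_i)3^i$ modulo $3^N$, for large $T$.

Apply the $3$-adic case of Lemma \ref{l:slice} as in Step 2, with $j$ decreasing. Reversing time does not change entropy rates. So this stage contributes at most
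\begin{equation}\label{e:s3}
\int_{[0,\,u+\zeta']}\max(\mathsf e,\lambda)-\int_{[0,\,u]}\min(\kappa,\lambda).
\end{equation}
Now $X$ and $X'$ are determined. Adding \eqref{e:s1}, \eqref{e:s2} and \eqref{e:s3} completes the proof.
\end{proof}

\begin{lemma}\label{l:phi}
On almost every ergodic component:
\begin{itemize}
\item[(a)] $\varphi_0\le\lambda$ and $\varphi_0\le\varphi_1\le\lambda+(2-3\delta)^+$;
\item[(b)] if $b=3$ and $\sharp D=2$, then $\varphi_0+5\varphi_1\le6\lambda$;
\item[(c)] if $x=x'$ on the component, then $\varphi_0\le\lambda-\delta$ and $\varphi_1\le\lambda-\delta+2(1-\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Blocks of $(x,x')$ and of $(x,t)$ determine each other up to one borrow. Therefore
$$
\ell:=\lambda+\kappa-\mathsf e=2\delta-h(x,x')\ge0 .
$$
Also $\mathsf e\le h(x)\le\delta$, and clearly $\varphi_0\le\varphi_1$. If $\mathsf e\le\lambda$ or $\kappa\le\lambda$, then $\varphi_1\le\lambda$, and both (a) and (b) hold. In the remaining case $\varphi_0=\lambda-\ell$ and $\varphi_1=\mathsf e-\lambda\le\lambda+2-3\delta$. This proves (a).

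For (b), let $f$ be the probability that $x_0=x_0'$, and let $H(f)$ be the entropy of $(f,1-f)$. The set $D-D$ is a complete residue system modulo $3$. So the digitwise difference $(x_j'-x_j)$ has the same entropy rate as $t$. A non-zero difference determines $x_j$. Hence $\mathsf e\le\delta f$ and $\ell\ge\delta-H(f)$. In the remaining case we get
\begin{align*}
\varphi_0+5\varphi_1-6\lambda=5\mathsf e-\ell-10\lambda&\le5\delta f+H(f)-\delta-10\lambda\\
&\le\log_3(1+2^5)-21\delta+10 .
\end{align*}
This is negative, because $33\cdot3^{10}=1948617<2097152=2^{21}$.

In (c), the sequence $t$ is constant, so $\kappa=1$. The bounds follow from $\max(\mathsf e,\lambda)\le\delta$.
\end{proof}

\subsection{Counting the pairs}

We prove \eqref{e:qi} with $s=s(\tau)$ and with $(d+2)\eps$ in place of $\eps$, which is enough. Put $a=l/\log T$. By Lemma \ref{l:Q}(a) and \eqref{e:delta}, the terms with $q=q'$ contribute
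$$
\ll T^{1-|\tau|-\delta a+\sum_i\sigma_i(a)+d\eps}\le T^{2-|\tau|+d\eps}e^{-sl}.
$$

Let $P^*$ be the contribution of the terms with $q\ne q'$. By compactness it suffices to bound $P^*$ along a subsequence of any given sequence with $T\to\infty$, $P^*>0$ and $l/\log T\to a$.

Let $A$ be a set of directions containing every $i$ with $\sigma_i(a)>0$. Let $\mathcal N$ be the number of tuples $(q,q',(X_i,X_i')_{i\in A})$ arising from the pairs counted in $P^*$. Using Lemma \ref{l:Q}(a) for $i\notin A$,
$$
P^*\le\mathcal N\,T^{o(1)}\prod_{i\in A}T^{-2\delta_iv_i-\delta_i(a-v_i)^+}\prod_{i\notin A}T^{-\tau_i-\delta_ia+\eps}.
$$
Put $\lambda_i=2\delta_i-1$, so that $1+\lambda_iv_i-2\delta_iv_i=-\tau_i$. It therefore suffices to show that
\begin{equation}\label{e:goal}
\limsup\log_T\mathcal N\le2+\eps+\sum_{i\in A}\big(1+\lambda_iv_i-\delta_i\min(a,v_i)\big)+\Delta a .
\end{equation}

Choose one representative $(x,x')\in G^2$ for each tuple. At the cost of a factor $(\log T)^{O(1)}$, fix the integers $g_i$ and $g'$, and fix the numbers in Lemma \ref{l:Q}(b) to within $1/\log T$. The uniform distribution on the remaining tuples satisfies the assumptions of Subsection \ref{s:one} in each direction, along a subsequence.

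Take windows $J_i=[u_i,u_i+w_i]$, $i\in A$, with data $\D_i$, such that
$$
\Omega:=\sum_{i\in A}(w_i-1)\le1+\eps .
$$
By Lemma \ref{l:win} and \eqref{e:G}, two distinct values of $q$ with the same $q'$ and the same data differ by at least $T^{\Omega/(1+\eps)-o(1)}$. So $q'$ and the data leave at most $T^{1-\Omega+\eps+o(1)}$ choices for $q$. Reveal in turn $q'$, the data, $q$, and the pairs $(X_i,X_i')$. Lemma \ref{l:win} gives
\begin{equation}\label{e:count}
\limsup\log_T\mathcal N\le2+\eps+\sum_{i\in A}\Big(1+\int_{J_i}\varphi_0+\int_{[0,v_i]\setminus J_i}\varphi_1\Big).
\end{equation}
The limit processes do not depend on the windows, and Lemma \ref{l:phi}(c) applies on $[0,\min(a,v_i)]$. It remains to choose $A$ and the windows.

Let $\M=\{i:\delta_i<2/3\}$. By admissibility, each $i\in\M$ has $b_i=3$ and $\delta_i=\delta_*:=\log2/\log3$. Put $\varrho=2-3\delta_*=0.1072\cdots$. If $\M\ne\emptyset$, label the directions so that $1\in\M$ and $v_1=\max_{i\in\M}v_i$. Since $\sigma_1(0)<1$,
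$$
v_1<\frac2{1-\delta_*}<5.42 .
$$

{\em Case (1). $\M=\emptyset$ or $a\ge\varrho v_1$.} Let $A$ consist of all directions, and put $y_i=(\min(a,v_i)-1)^+$. Every pair counted in $P^*$ satisfies $\|kx_i\|\le T^{-y_i+o(1)}$. So $\sum_iy_i\le1+\eps$ by \eqref{e:G}.

Start with the windows $J_i=[0,1+y_i]$, which contain $[0,\min(a,v_i)]$. If $\Omega<1$, enlarge the windows with $i\in\M$ until either $\Omega=1$ or each of them is all of $[0,v_i]$. Let $R$ be the total length left uncovered in the directions of $\M$. By Lemma \ref{l:phi}(a) and (c), the bound \eqref{e:count} gives \eqref{e:goal} with $\varrho R$ in place of $\Delta a$.

If $R>0$, then $\Omega\ge1$. Apply \eqref{e:delta} at $a'=\max(a,v_1)\le a/\varrho$ to obtain
$$
R\le\sum_{i\in\M}\tau_i+\sum_{i\notin\M}y_i-1\le\sum_i\sigma_i(a')-1\le\Delta a'\le\frac{\Delta a}{\varrho}.
$$
This proves \eqref{e:goal}.

\smallskip
{\em Case (2). $\M\ne\emptyset$ and $a<\varrho v_1$.} In particular $a<1$. Take $A=\{i:\sigma_i(a)>0\}$ and $I=A\cap\M$. For $i\in A\setminus I$ take $J_i=[0,1]$. By Lemma \ref{l:phi}, the corresponding term of \eqref{e:count} is at most $1+\lambda_iv_i-\delta_ia$.

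We may thus assume $I\ne\emptyset$, and then $1\in I$. For $i\in I$, the condition $\sigma_i(a)>0$ gives $(1-\delta_*)v_i>1-\delta_*\varrho v_1$. It follows that
\begin{equation}\label{e:num}
\frac12<\tau_i<5\quad(i\in I),\qquad v_1>\frac1{1-\delta_*+\delta_*\varrho}=2.289\cdots>\frac{16}7 .
\end{equation}

Cover $[0,v_1]$ by $[0,2]$ and $r_1$ further windows of length $2$. These are $[v_1-2,v_1]$ and, if $v_1>4$, also $[2,4]$. For the other $i\in I$, cover $[0,v_i]$ by $[0,1]$ and $r_i=\lceil\tau_i\rceil$ further windows of length $1$. These start at $1,\cdots,r_i-1$ and at $v_i-1$.

In each direction $i\in I$, choose each of the further windows with probability $1/6$, and the first window with probability $1-r_i/6\ge1/6$. Every choice has $\Omega=1$, so \eqref{e:count} may be averaged.

Each point of $[0,v_i]$ is covered with probability at least $1/6$. By Lemma \ref{l:phi}(a) and (b), the averaged integrand is at most $\lambda_i$. Each point of $[0,a]$ is covered with probability at least $1-r_i/6$. There, by Lemma \ref{l:phi}(c) and $1-\delta_*<3/8$, the averaged integrand is at most $\lambda_i-\delta_i+r_i/8$. This gives \eqref{e:goal} with $\sum_{i\in I}r_i/8$ in place of $\Delta$.

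Finally, \eqref{e:delta} at $a'=\min(v_1,4)$ yields
$$
\Delta\ge1-\frac2{a'}+\sum_{i\in I\setminus\{1\}}\frac{\min(\tau_i,3)}4\ge\sum_{i\in I}\frac{r_i}8 .
$$
Indeed, \eqref{e:num} gives $1-2/a'\ge r_1/8$ and $\lceil\tau_i\rceil\le2\min(\tau_i,3)$. This proves \eqref{e:goal}, and hence Theorem \ref{t3}. \qed

\section{Proof: Hausdorff dimension under quasi-independence}

We prove Theorem \ref{t2}. Fix $0<t<s$ and a small $a>0$. Use quasi-independence with $\eps=(s-t)a/6$ and $T=e^n$, $n\in\N$. Put $l_0=\lfloor an\rfloor$ and $L=\lfloor v_{\max}n\rfloor$, and let $\mu_0$ be the measure of a cell of level $l_0$. For a measure $\nu$ of total mass $|\nu|$, define
$$
\mathcal E(\nu)=\sum_{l\ge l_0}e^{tl}\sum_{C'\ \text{of level}\ l}\nu(C')^2 .
$$

\subsection{Mass distribution in a cell}

Let $C$ be a cell of level $l_0$. Let $\nu_{\gamma,C}$ be the measure on $C$ whose restriction to each cell $C'\subset C$ of level $L$ is the multiple of $\mu|_{C'}$ with mass
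$$
\frac{T^{|\tau|}}{2^d\,\sharp\Q}\sum_{q\in\Q}\mu\big\{x\in G\cap C':\ \|qx_i-\gamma_i\|<T^{-\tau_i},\ 1\le i\le d\big\}.
$$
Then $\int|\nu_{\gamma,C}|\,d\gamma=\mu(G\cap C)$. Since $t<\delta$, the terms of $\mathcal E(\nu_{\gamma,C})$ with $l>L$ sum to at most a constant times the term with $l=L$. So \eqref{e:qi} gives
$$
\sum_C\int\mathcal E(\nu_{\gamma,C})\,d\gamma\ll\sum_{l_0\le l\le L}e^{tl}\,\frac{T^{|\tau|}P(l)}{(\sharp\Q)^2}\ll T^{-3\eps}.
$$

Call $C$ {\em good} if $\mu(G\cap C)\ge\mu_0/2$ and $\int\mathcal E(\nu_{\gamma,C})\,d\gamma\le\mu_0/8$. The total measure of the good cells tends to $1$.

For a good cell, consider the ratio $|\nu_{\gamma,C}|^2/\mathcal E(\nu_{\gamma,C})$, taken to be $0$ for the zero measure. It is at most $1$, and its mean is at least $2\mu_0$ by the Cauchy--Schwarz inequality. So it is at least $\mu_0$ on a set $\Gamma_C$ with $\mathcal L(\Gamma_C)\ge\mu_0$. For $\gamma\in\Gamma_C$, a suitable multiple $\nu$ of $\nu_{\gamma,C}$ satisfies
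\begin{equation}\label{e:nu}
|\nu|=\mu_0,\qquad\mathcal E(\nu)\le\mu_0 .
\end{equation}

\subsection{From some shifts to almost all shifts}

We dilate $\Gamma_C$ and use the classical variance estimate based on the divisor bound; compare Alon \& Peres \cite{AP}.

Let $0\le f\le1$ be a function on $\R^d/\Z^d$ which equals $1$ on $\Gamma_C$, vanishes outside its $T^{-v_{\max}}$-neighbourhood, and has Lipschitz constant $O(T^{v_{\max}})$. For $y\in\Z^d\setminus\{0\}$, let $\mathrm d(y)$ be the number of positive common divisors of its coordinates. Splitting the sum at $|y|=T^{4v_{\max}}$, and using $\sum_y|y|^2|\widehat f(y)|^2\ll T^{2v_{\max}}$, we get
$$
\sum_{y\ne0}\mathrm d(y)|\widehat f(y)|^2\ll T^a .
$$

Put $Q=\lceil T^{2a}\mu_0^{-3}\rceil$, and let $F$ be the complement of $\bigcup_{1\le k\le Q}k\cdot\operatorname{supp}f$. Then $\int f(z)1_F(kz)\,dz=0$ for $1\le k\le Q$. Sum the Fourier expansions of these identities and apply the Cauchy--Schwarz inequality:
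$$
Q\mu_0\mathcal L(F)\le\sum_{y\ne0}|\widehat{1_F}(y)|\sum_{k\le Q}|\widehat f(ky)|\ll\big(\mathcal L(F)\,QT^a\big)^{1/2}.
$$
Thus $\mathcal L(F)\ll T^{-a}\mu_0$. There are $1/\mu_0$ cells of level $l_0$, so the Borel--Cantelli lemma applies. For almost every $\gamma$, all large $n$ and every good $C$, there are $k\le Q$ and $\gamma'\in\Gamma_C$ such that $\gamma\equiv k\gamma'+O(QT^{-v_{\max}})$.

Let $\nu_C$ be the measure \eqref{e:nu} attached to $\gamma'$. For each $x$ in its support there is $q\in\Q$ with $\|kqx_i-\gamma_i\|\ll QT^{-\tau_i}$ for all $i$. Here $T\le kq\le2QT$ and $Q\ll T^{(2+3d)a}$. If $a$ was chosen small enough, then for large $n$ the measure $\nu_C$ is supported in the open set
$$
E_n=\bigcup_{q\ge e^n}\big\{x:\ \|qx_i-\gamma_i\|<q^{-\tau_i'},\ 1\le i\le d\big\}.
$$

\subsection{Content in a general ball}

Fix a ball $B$ centred in $K$, and let $\nu$ be the sum of the $\nu_C$ over the good cells $C\subset B$. For large $n$ we have $|\nu|\asymp\mu(B)$. Cells of level $l<l_0$ have $\nu$-measure at most their $\mu$-measure. Together with \eqref{e:nu}, this gives
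$$
\sum_{l\ge0}e^{tl}\sum_{C'\ \text{of level}\ l}\nu(C')^2\ll\mu(B).
$$

A ball of radius $r\le1$ meets $O(1)$ cells of level $\lfloor\log(1/r)\rfloor$. So for any cover of $E_n\cap K\cap B$ by balls of radii $r_j$, the Cauchy--Schwarz inequality gives $|\nu|^2\ll\mu(B)\sum_jr_j^t$. Hence $\mathcal H^t_\infty(E_n\cap K\cap B)\gg\mu(B)$, with a constant independent of $B$.

Since $\limsup E_n=W(\tau',\gamma)$, Theorem \ref{t:he} gives dimension at least $t$. Let $t$ tend to $s$ along a sequence. This proves Theorem \ref{t2}. Together with Theorem \ref{t3} and Proposition \ref{p:up}, it completes the proof of Theorem \ref{t1}. \qed

\section{Application 1: Mahler's problem}

For $d=1$ and $\tau\ge1$ one has $s(\tau)=\delta-1+2/(1+\tau)$. If $\delta<1$, the condition $\sigma_1(0)<1$ reads $\tau<(1+\delta)/(1-\delta)$, and $s(\tau)$ vanishes at the endpoint. With the convention $\hdim\emptyset=0$, we obtain the following.

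\begin{theorem}
Let $K$ be the middle-third Cantor set, or any admissible missing digit set of dimension $\delta<1$. For almost every $\gamma$,
$$
\hdim\big(K\cap W(\tau,\gamma)\big)=\delta-1+\frac2{1+\tau}\qquad\text{for all}\ \ 1\le\tau\le\frac{1+\delta}{1-\delta},
$$
and $K\cap W(\tau,\gamma)$ is empty for all larger $\tau$.
\end{theorem}

For $K_{1/3}$ the range is $1\le\tau\le4.419\cdots$. So, for a typical shift, the first term of Conjecture \ref{c:bd} is the exact dimension for as long as it is non-negative.

The exceptional set of shifts cannot be dispensed with. If $\gamma\in K$, the denominators $b^n$ alone give dimension $\delta/(1+\tau)$ for every $\tau$, by the shrinking target theorem of \cite{WW}.

\section{Application 2: Multiplicative Diophantine approximation}

In $\R^d$, the dimension $d-1+2/(1+t)$ found by Bovey \& Dodson \cite{BoD} is attained by making a single factor small. On a Cantor set one factor cannot exceed the exponent $(1+\delta_i)/(1-\delta_i)$ for a typical shift. The other factors must then contribute, one after another.

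\begin{theorem}\label{t:mult}
Let $K=K_0^d$, where $K_0$ is an admissible missing digit set of dimension $\delta_0<1$. Put $t_j=(1+j\delta_0)/(1-\delta_0)$. For almost every $\gamma$ and all $t\ge1$,
$$
\hdim\big(K\cap M(t,\gamma)\big)=\begin{cases}
d\delta_0-1+\dfrac2{1+t},&1\le t\le t_1,\\[2ex]
(d-j)\delta_0-1+\dfrac1{1+t-t_j},&t_j\le t\le t_{j+1},\ 1\le j<d,
\end{cases}
$$
and $K\cap M(t,\gamma)=\emptyset$ for $t>t_d$.
\end{theorem}

\begin{proof}
Call $\tau$ feasible if $\sum_i\sigma_i(0)\le1$, and strictly feasible if the inequality is strict. Since $\sigma_i(0)\ge(1-\delta_0)\tau_i-\delta_0$, no vector with $|\tau|>t_d$ is feasible. By \eqref{e:mult}, this gives the last assertion.

The stated formula is continuous in $t$. By \eqref{e:mult}, Theorem \ref{t1} and Proposition \ref{p:up}, it suffices to show two things. The formula must bound $s(\tau)$ for all feasible $\tau$ with $|\tau|=t$. For $t<t_d$, it must be approached by strictly feasible such $\tau$.

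Let $t\le t_1$. Since $v_{\max}\le1+t$, we have $\Delta\ge(t-1)/(1+t)$. Equality holds for $\tau=(t,0,\cdots,0)$, which is strictly feasible if $t<t_1$.

Let $t=t_j+u$ with $0\le u\le\tau_*:=\delta_0/(1-\delta_0)$. Order the coordinates of a feasible $\tau$ decreasingly and put $y=\sum_{i>j}\tau_i$. Then
$$
-\sum_{i\le j}\beta_i=(1-\delta_0)(t-y)-j\delta_0=1+(1-\delta_0)(u-y).
$$
Feasibility forces $y\ge u$. At $a=v_{j+1}\le1+y$, we have $\sigma_i(a)\ge\delta_0a-\beta_i$ for $i\le j$ and $\sigma_i(a)=\tau_i$ for $i>j$. Hence
$$
\Delta\ge j\delta_0+\frac{(1-\delta_0)u+\delta_0y}{1+y}\ge j\delta_0+\frac u{1+u},
$$
because the first fraction is non-decreasing in $y$.

Conversely, take $\tau=(t_1,\tau_*,\cdots,\tau_*,u,0,\cdots,0)$, with $j-1$ entries $\tau_*$. For every $a\ge0$,
$$
\sigma_1(a)\le1+\delta_0a,\qquad\sigma_i(a)\le\delta_0a\ \ (2\le i\le j),\qquad\sigma_{j+1}(a)\le\frac{au}{1+u}.
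$$
So equality holds in the bound for $\Delta$. If $u<\tau_*$, moving an arbitrarily small amount from the first coordinate to the $(j+1)$th makes $\tau$ strictly feasible. This covers every $t\in[t_1,t_d)$.
\end{proof}

\end{document}
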